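\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rmk}{Remark}

\def\rr{\mathbb{R}}
\def\EE{\mathcal{E}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the Riemannian Penrose inequality\\ in dimensions less than 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemannian Penrose inequality bounds the mass of an asymptotically flat manifold of nonnegative scalar curvature from below in terms of the area of an outer minimizing horizon. In dimensions less than 8 it is a theorem of H.~Bray and D.~Lee \cite{braylee}, whose proof shows that a conformal flow of metrics converges to a Schwarzschild metric. We give a short proof that needs neither the existence of the flow nor its convergence. We make finitely many conformal changes and estimate the Dirichlet energy of the resulting conformal factor in two ways. The Positive Mass Theorem bounds it above in terms of the mass. Hardy's inequality and the Sobolev inequality on the round sphere bound it below in terms of the area.
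\end{abstract}

\section{Introduction}

Penrose conjectured that the mass of an isolated gravitational system is at least that of a Schwarzschild black hole with the same horizon area. For time-symmetric data this is a statement about manifolds of nonnegative scalar curvature, known as the Riemannian Penrose inequality.

In dimension three, G.~Huisken and T.~Ilmanen proved the inequality for a connected horizon \cite{huiilm}, and H.~Bray proved it for an arbitrary horizon by means of his conformal flow \cite{bray}. Bray and D.~Lee carried the flow argument to dimensions less than 8 \cite{braylee}. Recently Y.~Bi and J.~Zhu extended it to all dimensions \cite{bizhu}; see also \cite{openai}. Our purpose is to give a simpler proof of the theorem of Bray and Lee. We begin with the definitions.

Manifolds are smooth, connected, and of dimension $n\geq3$. We write $\omega$ for the area of the unit $(n-1)$-sphere, and $f=O_2(|x|^{-\tau})$ if $\partial^jf=O(|x|^{-\tau-j})$ for $j=0,1,2$.

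\begin{defin}
We call $(M^n,g)$ \emph{asymptotically flat} if, outside a compact set, it consists of finitely many \emph{ends}, each having a chart onto the exterior of a ball in $\rr^n$ in which
$$g_{ij}-\delta_{ij}=O_2(|x|^{-\tau}),\qquad R_g=O(|x|^{-q}),$$
with $\tau>(n-2)/2$ and $q>n$. Here $R_g$ is the scalar curvature. The \emph{(ADM) mass} of an end is
$$m(g)=\frac{1}{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,d\mu_\delta,$$
where $S_r=\{|x|=r\}$ and $d\mu_\delta$ is Euclidean area.
\end{defin}

Like Bray, we start from the following theorem of R.~Schoen and S.-T.~Yau \cite{schyau,montecatini}.

\begin{thm}[Positive Mass Theorem]\label{pmt}
If $n<8$, every end of a complete asymptotically flat $n$-manifold of nonnegative scalar curvature has nonnegative mass.
\end{thm}

The theorem remains true for a manifold glued from two smooth pieces along isometric compact boundaries, provided that the two mean curvatures, taken with respect to the same normal, agree \cite{miao} (see also \cite[Section 6]{bray}).\footnote{The number of ends plays no role here. The metric is smoothed near the gluing hypersurface so that the negative part of its scalar curvature is bounded and has support of small volume \cite[Proposition 3.1]{miao}. That part is then removed by a conformal factor tending to $1$ in every end, at an arbitrarily small cost in mass.}

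Fix an end of $M$, and consider smooth compact hypersurfaces that bound an open set containing all the other ends and missing a neighborhood of infinity in the chosen one. One such hypersurface \emph{encloses} another if its open set contains that of the other.

\begin{defin}
A minimal hypersurface $\Sigma$ of this kind, not necessarily connected, is a \emph{horizon}. It is \emph{outer minimizing} if no hypersurface enclosing it has smaller area. In that case $\Sigma^+$ denotes the outermost hypersurface that encloses $\Sigma$ and has the same area.
\end{defin}

The hypersurface $\Sigma^+$ exists and is again a horizon (Lemma \ref{hull}). Thus $\Sigma^+=\Sigma$ whenever $\Sigma$ is an outermost horizon or is strictly outer minimizing.

\begin{defin}
The \emph{Schwarzschild exterior} of mass $m>0$ is the region $\{|x|^{n-2}\geq m/2\}$ of $\rr^n$ with the metric $\left(1+\frac m2|x|^{2-n}\right)^{\frac4{n-2}}\delta$.
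\end{defin}

Its boundary is a horizon of area $\omega(2m)^{\frac{n-1}{n-2}}$. Here is the theorem to be proved.

\begin{thm}[Riemannian Penrose inequality in dimensions less than 8]\label{rpi}
Let $(M^n,g)$, $n<8$, be complete and asymptotically flat with $R_g\geq0$. If a chosen end has mass $m$ and an outer minimizing horizon $\Sigma$ of total area $A>0$, then
\begin{equation}\label{penrose}
m\geq\frac12\left(\frac A\omega\right)^{\frac{n-2}{n-1}}.
\end{equation}
Equality holds if and only if the region outside $\Sigma^+$ is isometric to a Schwarzschild exterior.
\end{thm}

The equality clause in \cite{braylee} is worded with $\Sigma$ in place of $\Sigma^+$. It has to be read with the understanding that $\Sigma=\Sigma^+$, as is assumed in \cite{bizhu}. An example at the end of Section \ref{growth} shows that it fails otherwise.

The region outside an outer minimizing horizon is connected, since filling in a bounded component would lower the area. Discarding the inside therefore reduces Theorem \ref{rpi} to the following statement.

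\begin{thm}\label{main}
Let $(M^n,g)$, $n<8$, be complete and asymptotically flat, with one end, mass $m$, and $R_g\geq0$. Suppose that its boundary $\Sigma$ is an outer minimizing horizon of total area $A>0$. Then \eqref{penrose} holds, with equality if and only if the region outside $\Sigma^+$ is isometric to a Schwarzschild exterior.
\end{thm}

The proofs in \cite{bray,braylee,bizhu,openai} share two long steps. First, the conformal flow is constructed as a limit of discrete approximations, which requires uniform regularity estimates for the moving horizons. Second, the limit of the flow at infinite time is identified. In \cite{braylee} the second step uses a reduction to harmonically flat ends, a quantitative version of the rigidity of the Positive Mass Theorem \cite{lee}, a bound on the radius of the rescaled horizons, and their Hausdorff convergence. We keep Bray's discrete approximation and omit both steps. The other approaches, by inverse mean curvature flow \cite{huiilm} and by nonlinear potential theory \cite{ammo}, rest on the Gauss--Bonnet Theorem and treat a connected horizon in dimension three.

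Our proof of \eqref{penrose} uses the Positive Mass Theorem, standard facts about harmonic functions and area minimizing boundaries, and the Sobolev inequality on the round sphere. For the case of equality we also use the rigidity of the Positive Mass Theorem, in the form given by S.~Hirsch and P.~Miao \cite{hirmia}.

\section{Overview of proof}\label{overview}

From now on $(M,g)$ is as in Theorem \ref{main}, and
$$p=\frac{2(n-1)}{n-2}.$$
Unit normals $\nu$ point toward the chosen end, and the sign of the mean curvature $H$ is such that large coordinate spheres have $H>0$.

We recall the effect of a conformal change $h'=w^{\frac4{n-2}}h$ on area, mean curvature, and the Laplacian:
\begin{equation}\label{conformal}
\begin{gathered}
d\mu_{h'}=w^p\,d\mu_h,\qquad H_{h'}=w^{-\frac2{n-2}}\left(H_h+p\,\partial_\nu\log w\right),\\
\Delta_h(fw)=w^{\frac{n+2}{n-2}}\Delta_{h'}f+f\Delta_hw.
\end{gathered}
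\end{equation}
If $w$ is $h$-harmonic, then $R_{h'}=w^{-\frac4{n-2}}R_h$. Suppose also that $h$ is asymptotically flat and that $w-a=O_2(|x|^{2-n})$ for a constant $a>0$. Then $h'$ is asymptotically flat in the coordinates $a^{\frac2{n-2}}x$, and the definition of mass gives
\begin{equation}\label{masschange}
m(h')=a^2m(h)-2a\,\Phi_h(w),\qquad\text{where}\quad
\Phi_h(w)=\frac1{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\partial_\nu w\,d\mu_h.
\end{equation}

\begin{defin}
Let $(X,h)$ be complete and asymptotically flat, with one end and nonempty compact boundary. Its \emph{potential} is the harmonic function $\psi$ that vanishes on $\partial X$ and tends to $1$ at infinity. Its \emph{capacity} is
$$c=\Phi_h(\psi)=\frac1{(n-2)\omega}\int_X|\nabla\psi|_h^2\,dV_h.$$
\end{defin}

By standard linear theory, $\psi$ is smooth up to the boundary, $0\leq\psi<1$, $\partial_\nu\psi>0$ on $\partial X$, and $\psi-1=O_2(|x|^{2-n})$.

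The Positive Mass Theorem enters only through Bray's mass--capacity inequality \cite[Section 6]{bray}. We recall its derivation, which uses the reflection argument of G.~Bunting and A.~Masood-ul-Alam \cite{bunmas}.

\begin{lem}\label{masscap}
If $(X^n,h)$ is as above, with $n<8$, $R_h\geq0$, and minimal boundary, then $m(h)\geq c$.
\end{lem}

\begin{proof}
Let $0<\lambda<\frac12$, and glue two copies of $X$ along the boundary. Make the conformal change with $w=1-\lambda+\lambda\psi$ on the first copy and $w=1-\lambda-\lambda\psi$ on the second. Since $w$ is harmonic and $w\geq1-2\lambda>0$, both pieces are complete and asymptotically flat with nonnegative scalar curvature. Their boundary metrics agree. So do their mean curvatures with respect to the normal pointing into the first copy, by \eqref{conformal}. The first end has mass $m(h)-2\lambda c$ by \eqref{masschange}, and this is nonnegative by the Positive Mass Theorem. Let $\lambda\to\frac12$.
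\end{proof}

It is convenient to describe hypersurfaces by the regions they bound. Attach a collar $E_0=\Sigma\times(-1,0]$ to $M$ along $\Sigma$, and extend $g$ smoothly over it in any way. An \emph{enclosure} is a set $E\supset E_0$ of finite perimeter with $E\smallsetminus E_0$ bounded. Sets that differ by a null set are identified, and an enclosure with smooth boundary is taken to be closed. The reduced boundary $\partial^*E$ of an enclosure lies in $M$, so the choice of extension is irrelevant. See \cite{maggi,simon} for the basic facts about such sets.

\begin{defin}
Let $0<\epsilon\leq\frac12$. A \emph{conformal iteration} with step $\epsilon$ is a sequence of positive functions $u_k$ and of enclosures $E_0\subset E_1\subset\cdots$ with smooth boundaries $\Sigma_k$, obeying the rules below. We write $M_k$ for the closed region outside $\Sigma_k$, and
$$g_k=u_k^{\frac4{n-2}}g,\qquad P_k(E)=\int_{\partial^*E}u_k^p\,d\mu_g.$$
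\begin{itemize}
\item $u_0=1$ and $u_{k+1}=(1-\epsilon\psi_k)u_k$, where $\psi_k$ is the potential of $(M_k,g_k)$, extended by zero over $E_k$.
\item $E_k$ minimizes $P_k$ among all enclosures.
\end{itemize}
\end{defin}

This is the scheme by which Bray approximates his flow at time $k\epsilon$ \cite[Section 4]{bray}. Each step is a classical minimization problem in a smooth metric, and we defer the verification to Section \ref{existenceproof}. Put $a_k=(1-\epsilon)^k$.

\begin{lem}\label{existence}
A conformal iteration exists for every $\epsilon\in(0,\frac12]$, with the following properties.
\begin{itemize}
\item $u_k$ is Lipschitz and $a_k\leq u_k\leq1$. On $M_k$ it is smooth and $g$-harmonic, and $u_k-a_k=O_2(|x|^{2-n})$.
\item $(M_k,g_k)$ satisfies the hypotheses of Theorem \ref{main}.
\item $E_1\smallsetminus E_0$ lies in a compact set independent of $\epsilon$.
\end{itemize}
\end{lem}

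Let $m_k$ and $c_k$ be the mass and capacity of $(M_k,g_k)$, and let $A_k=P_k(E_k)$ be the area of its boundary. Thus $m_0=m$ and $A_0=A$.

\begin{lem}\label{mass}
For every $k$ we have $0<c_k\leq m_k\leq m$.
\end{lem}

\begin{proof}
Lemma \ref{masscap} gives $c_k\leq m_k$. Hence \eqref{masschange}, with $h=g_k$ and $w=1-\epsilon\psi_k$, gives
\begin{equation}\label{massstep}
m_{k+1}=(1-\epsilon)^2m_k+2\epsilon(1-\epsilon)c_k\leq(1-\epsilon^2)m_k\leq m_k,
\end{equation}
and the lemma follows by induction.
\end{proof}

The area may decrease, but the loss at each step is controlled by the volume that the horizon sweeps out. The proof, a single comparison argument, is in Section \ref{areaproof}.

\begin{lem}\label{area}
There is a constant $C$, depending only on $n$ and $m$, such that
\begin{equation}\label{areastep}
0\leq A_k-A_{k+1}\leq C\epsilon\,\vol_g(E_{k+1}\smallsetminus E_k)^{1/2}.
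\end{equation}
Moreover, if $T>0$ is fixed and we take $N$ steps with $\epsilon=T/N$, then $A_N\to A$ as $N\to\infty$.
\end{lem}

The last assertion is due to Bray \cite[Section 5]{bray}, and versions of it appear in \cite{bizhu,openai}. Deriving it from \eqref{areastep} avoids all uniform regularity estimates for $\Sigma_k$ and $\psi_k$.

The main new ingredient is the Dirichlet energy of the conformal factor, measured in the \emph{original} metric over the \emph{whole} of $M$:
$$\EE_k=\frac1{(n-2)\omega}\int_M|\nabla u_k|_g^2\,dV_g.$$
Roughly speaking, we will prove two facts about it, where $T=N\epsilon$.
\begin{itemize}
\item Each step adds at most about $\epsilon m$ to the energy, so $\EE_N$ is at most about $mT$.
\item Every coordinate sphere has $g_N$-area at least $A_N$. For large $T$, this forces $\EE_N$ to be at least about $\frac12(A/\omega)^{\frac{n-2}{n-1}}T$.
\end{itemize}

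To see why the second estimate should be sharp, consider Bray's flow on a Schwarzschild exterior. The region swept out by the horizon becomes a round cylinder of cross-sectional area $A$. Far out along this cylinder the conformal factor is nearly a multiple of $|x|^{-(n-2)/2}$, the extremal profile for Hardy's inequality. So while the earlier proofs study the region outside the moving horizon, we obtain the sharp constant from the region it leaves behind.

\section{Growth of the energy}\label{growth}

\begin{lem}\label{upper}
For every $N$,
$$\EE_N\leq\frac{N\epsilon}{1-\epsilon}\,m.$$
\end{lem}

\begin{proof}
By \eqref{masschange} with $h=g$ and $w=u_k$, and by Lemma \ref{mass},
$$-\Phi_g(u_k)=\frac{m_k-a_k^2m}{2a_k}\leq\frac m{2a_k}.$$
The function $u_{k+1}-u_k$ vanishes on $E_k$ and tends to $-\epsilon a_k$ at infinity, while $u_{k+1}+u_k$ is $g$-harmonic on $M_k$ by \eqref{conformal}. Integration by parts on $M_k$ therefore leaves only a term at infinity:
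\begin{align*}
\EE_{k+1}-\EE_k&=\frac1{(n-2)\omega}\int_{M_k}\big\langle\nabla(u_{k+1}-u_k),\nabla(u_{k+1}+u_k)\big\rangle_g\,dV_g\\
&=-\epsilon a_k\big(\Phi_g(u_{k+1})+\Phi_g(u_k)\big)\\
&\leq\epsilon a_k\left(\frac m{2a_{k+1}}+\frac m{2a_k}\right)\leq\frac{\epsilon\,m}{1-\epsilon}.
\end{align*}
Now sum over $k$, using $\EE_0=0$.
\end{proof}

The lower bound is a statement about functions on $\rr^n$. Let $\|\cdot\|_q$ be the $L^q$ norm on the unit sphere $S^d$ with respect to its uniform probability measure. The sharp Sobolev inequality on the sphere \cite{bidver,beckner} (see also \cite{dekl}) states that
\begin{equation}\label{sobolev}
\|f\|_q^2\leq\|f\|_2^2+\frac{q-2}d\,\|\nabla f\|_2^2
\end{equation}
for all $f\in H^1(S^d)$. Here $2<q<\infty$ if $d=2$, and $2<q\leq\frac{2d}{d-2}$ if $d\geq3$.

\begin{lem}\label{lower}
Let $a,b,r_0>0$, and let $u$ be a Lipschitz function on $\{|x|\geq r_0\}\subset\rr^n$ with $u-a=O(|x|^{2-n})$ and $u\geq0$. If
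$$\int_{S_r}u^p\,d\mu_\delta\geq\omega\,b^p\quad\text{for all }r\geq r_0,$$
then
$$\frac1{(n-2)\omega}\int_{|x|\geq r_0}|\nabla u|^2\,dx\geq\frac{b^2}2\left(\log\frac1a+\log\frac b{r_0^{(n-2)/2}}-2\right).$$
\end{lem}

\begin{proof}
We may assume that the left side is finite. Put $\beta=\frac{n-2}2$ and $f=u-a$, and define $f_r(\theta)=f(r\theta)$ for $\theta\in S^{n-1}$. Along almost every ray, expanding the square and integrating by parts gives Hardy's inequality:
$$\int_{r_0}^\infty\left((\partial_rf)^2-\frac{\beta^2}{r^2}f^2\right)r^{n-1}\,dr
=\int_{r_0}^\infty\left(\partial_rf+\frac\beta rf\right)^2r^{n-1}\,dr+\beta r_0^{n-2}f_{r_0}^2\geq0.$$
Next apply \eqref{sobolev} with $d=n-1$ and $q=p=\frac{2d}{d-1}$. Since $\beta^2\,\frac{p-2}{n-1}=\frac{n-2}{2(n-1)}<1$, it gives
$$\beta^2\|f_r\|_p^2\leq\beta^2\|f_r\|_2^2+\|\nabla f_r\|_2^2.$$
Splitting $\nabla u$ into its radial and angular parts, we obtain
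$$\frac1\omega\int_{|x|\geq r_0}|\nabla u|^2\,dx
\geq\int_{r_0}^\infty\left(\beta^2\|f_r\|_2^2+\|\nabla f_r\|_2^2\right)r^{n-3}\,dr
\geq\beta^2\int_{r_0}^\infty\left(r^\beta\|f_r\|_p\right)^2\frac{dr}r.$$
Because $(n-1)/p=\beta$, the hypothesis says that $r^\beta\|f_r+a\|_p\geq b$. Hence $r^\beta\|f_r\|_p\geq b-ar^\beta$. Substitute $s=ar^\beta$, and let $s_0=ar_0^\beta$. If $s_0\geq b$ the lemma is trivial. Otherwise the last expression is at least
$$\beta\int_{s_0}^b(b-s)^2\,\frac{ds}s\geq\beta\int_{s_0}^b\left(\frac{b^2}s-2b\right)ds\geq\beta b^2\left(\log\frac b{s_0}-2\right).$$
Divide by $n-2=2\beta$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Fix $\kappa\in(0,1)$. Choose $r_0$ so large that, on $\{|x|\geq r_0\}$,
$$|\nabla f|_g^2\,dV_g\geq\kappa\,|\nabla f|^2_\delta\,dx\quad\text{for all }f,\qquad d\mu_\delta\geq\kappa\,d\mu_g\quad\text{on each }S_r.$$
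Fix $T>0$, and take $N\geq2T$ steps with $\epsilon=T/N$. Each sphere $S_r$ with $r\geq r_0$ bounds an enclosure, whatever its position relative to $\Sigma_N$. Since $E_N$ minimizes $P_N$ among all enclosures,
$$\int_{S_r}u_N^p\,d\mu_\delta\geq\kappa\int_{S_r}u_N^p\,d\mu_g\geq\kappa A_N.$$
So Lemma \ref{lower} applies to $u_N$, with $a=a_N$ and $b=b_N:=(\kappa A_N/\omega)^{1/p}$. Together with Lemma \ref{upper} it gives
$$\frac{mT}{1-\epsilon}\geq\EE_N\geq\frac{\kappa b_N^2}2\left(\log\frac1{a_N}+\log\frac{b_N}{r_0^{(n-2)/2}}-2\right).$$
Let $N\to\infty$. Then $a_N\to e^{-T}$, and $b_N\to b_*:=(\kappa A/\omega)^{1/p}$ by Lemma \ref{area}. Thus
$$mT\geq\frac{\kappa b_*^2}2\left(T+\log\frac{b_*}{r_0^{(n-2)/2}}-2\right).$$
Neither $b_*$ nor $r_0$ depends on $T$. Dividing by $T$ and letting $T\to\infty$, we get $m\geq\kappa b_*^2/2$. Since $\frac2p=\frac{n-2}{n-1}$, letting $\kappa\to1$ proves \eqref{penrose}.
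\end{proof}

We turn to the case of equality, for which we need two more facts. The first is the rigidity of the Positive Mass Theorem for the glued manifold in Lemma \ref{masscap} at $\lambda=\frac12$, where the second end closes up to a point. In our notation it reads as follows.

\begin{thm}[{\cite[Theorem 1.5]{hirmia}, with boundary value zero}]\label{rigid}
If $m(h)=c$ in Lemma \ref{masscap}, then $(X,h)$ is isometric to a Schwarzschild exterior.
\end{thm}

The second is the standard construction of $\Sigma^+$, which we recall in Section \ref{existenceproof}.

\begin{lem}\label{hull}
Among the enclosures $E$ with $P_0(E)=A$, there is one that contains all the others. Its boundary $\Sigma^+$ is a smooth outer minimizing horizon.
\end{lem}

\begin{proof}[Proof of the case of equality in Theorem \ref{main}]
If the region outside $\Sigma^+$ is a Schwarzschild exterior, then equality holds because $\Sigma^+$ has area $A$.

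Conversely, assume equality. Replacing $M$ by the region outside $\Sigma^+$ changes neither $m$ nor $A$, so we may assume that $E_0$ is the only enclosure with $P_0\leq A$. Take a single step of the iteration, and let $\epsilon\to0$. The sets $E_1\smallsetminus E_0$ stay in a fixed compact set, and
$$P_0(E_1)\leq(1-\epsilon)^{-p}A_1\leq(1-\epsilon)^{-p}A.$$
By compactness and lower semicontinuity of perimeter, any sequence of these sets $E_1$ has a subsequence converging in $L^1$ to an enclosure with $P_0\leq A$, that is, to $E_0$. Hence $\vol_g(E_1\smallsetminus E_0)\to0$, and \eqref{areastep} gives $A_1=A-o(\epsilon)$. Now apply \eqref{penrose} to $(M_1,g_1)$, and use \eqref{massstep}:
$$m-2\epsilon(m-c_0)+O(\epsilon^2)=m_1\geq\frac12\left(\frac{A_1}\omega\right)^{\frac{n-2}{n-1}}=m-o(\epsilon).$$
Therefore $m\leq c_0$. By Lemma \ref{masscap} and Theorem \ref{rigid}, $(M,g)$ is a Schwarzschild exterior.
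\end{proof}

\begin{rmk}
One cannot replace $\Sigma^+$ by $\Sigma$ in the equality statement. The lines $1+t$ and $2+t/2$ are tangent to the graph of $2\sqrt t$ at $t=1$ and $t=4$, and they cross at $t=2$. Round off the corner of their minimum near $t=2$ to get a smooth concave function $F\geq2\sqrt t$. On $\rr^n\smallsetminus\{0\}$, put $t=|x|^{2-n}$ and $g=F(t)^{\frac4{n-2}}\delta$. This metric is complete and asymptotically flat, with mass $2$. Since $\Delta_\delta F(t)=F''(t)|\nabla t|^2$, its scalar curvature is nonnegative, and is positive somewhere near $t=2$.

The coordinate spheres are round, of radius $(F^2/t)^{\frac1{n-2}}\geq4^{\frac1{n-2}}$, with equality at $t=1$ and $t=4$. Radial projection onto $\Sigma=\{t=4\}$ therefore does not increase area. So $\Sigma$ is an outer minimizing horizon of area $4^{\frac{n-1}{n-2}}\omega$, and equality holds in \eqref{penrose}. But the region outside $\Sigma$ is not scalar-flat. In this example $\Sigma^+=\{t=1\}$.
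\end{rmk}

It remains to prove Lemmas \ref{existence}, \ref{hull}, and \ref{area}.

\section{Proofs of Lemmas \ref{existence} and \ref{hull}}\label{existenceproof}

Both proofs use the inequality
\begin{equation}\label{submodular}
P_k(E\cup F)+P_k(E\cap F)\leq P_k(E)+P_k(F),
\end{equation}
which holds for perimeter with any positive continuous weight.

\begin{proof}[Proof of Lemma \ref{existence}]
Any enclosure can be pushed slightly outward across $\Sigma$ and then approximated by smooth ones, with an arbitrarily small change of perimeter. Since $\Sigma$ is outer minimizing, it follows that $E_0$ minimizes $P_0$. This starts the induction.

Suppose that $u_k$ and $E_k$ have been constructed, and put $u_{k+1}=(1-\epsilon\psi_k)u_k$. This function has the stated bounds and decay. It is smooth on $M_k$ up to the boundary, and it is $g$-harmonic there by \eqref{conformal}. So $(M_k,g_{k+1})$ is smooth, complete, and asymptotically flat, with nonnegative scalar curvature.

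\begin{claim}
Among the enclosures containing $E_k$ there is a minimizer $E_{k+1}$ of $P_{k+1}$. Its boundary is a smooth $g_{k+1}$-minimal hypersurface in the interior of $M_k$.
\end{claim}

Since $\Sigma_k$ is minimal for $g_k$ and $\partial_\nu\psi_k>0$, its mean curvature in $(M_k,g_{k+1})$ is negative by \eqref{conformal}. Hence a thin collar $U$ of $\Sigma_k$ in $M_k$ is foliated by parallel hypersurfaces with $H<0$. For large $\rho$, the region $Z=\{|x|>\rho\}$ is disjoint from $E_k\cup U$ and is foliated by coordinate spheres with $H>0$. Let $Y$ be the unit normal field of these foliations, so that $\Div Y=H$, all with respect to $g_{k+1}$. For an enclosure $E\supset E_k$, the divergence theorem gives
\begin{equation}\label{barrier}
\begin{aligned}
P_{k+1}(E\cup U)&\leq P_{k+1}(E)+\int_{U\smallsetminus E}\Div Y\,dV_{g_{k+1}},\\
P_{k+1}(E\smallsetminus Z)&\leq P_{k+1}(E)-\int_{E\cap Z}\Div Y\,dV_{g_{k+1}}.
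\end{aligned}
\end{equation}
So we may take a minimizing sequence whose members contain $U$ and miss $Z$, and compactness gives a minimizer $E_{k+1}$ with the same properties. Its boundary stays away from the obstacle $E_k$, and is therefore locally area minimizing in a smooth metric. Since $n<8$, it is smooth \cite[Section 37]{simon}. This proves the claim.

For $k=0$, the mean curvature of $S_r$ in $g_1$ has the sign of
$$H_g+p\,\partial_\nu\log(1-\epsilon\psi_0)=\frac{n-1}r+o\Big(\frac1r\Big),$$
where the error is uniform for $\epsilon\leq\frac12$. So at the first step $\rho$ can be chosen independent of $\epsilon$.

\begin{claim}
$E_{k+1}$ minimizes $P_{k+1}$ among all enclosures.
\end{claim}

We argue as in \cite[Lemma 3]{bray}. Let $E$ be any enclosure. Since $u_{k+1}=u_k$ on the closed set $E_k$, and $E_k$ minimizes $P_k$,
$$P_{k+1}(E\cap E_k)=P_k(E\cap E_k)\geq P_k(E_k)=P_{k+1}(E_k).$$
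By \eqref{submodular}, $P_{k+1}(E)\geq P_{k+1}(E\cup E_k)\geq P_{k+1}(E_{k+1})$, as claimed.

In particular, $\Sigma_{k+1}$ is an outer minimizing horizon for $g_{k+1}$, and so $M_{k+1}$ is connected. This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hull}]
The enclosures in question are the minimizers of $P_0$. By the second inequality in \eqref{barrier}, applied in the metric $g$, they all miss a fixed region $Z$. By compactness one of them, $E^+$, maximizes $\vol_g(E\smallsetminus E_0)$. The union of two minimizers is a minimizer by \eqref{submodular}, so $E^+$ contains all the others.

For $n<8$, the boundary of a set minimizing perimeter outside a smooth obstacle is $C^{1,1}$, and it is smooth and minimal away from the obstacle \cite[Theorem 1.3]{huiilm}. Almost everywhere on $\partial E^+\cap\Sigma$, its mean curvature equals that of $\Sigma$, which is zero. So $\Sigma^+=\partial E^+$ is a $C^{1,1}$ solution of the minimal surface equation, and hence is smooth. It is outer minimizing because $E^+$ minimizes $P_0$.
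\end{proof}

\section{Proof of Lemma \ref{area}}\label{areaproof}

Write $D_k=E_{k+1}\smallsetminus E_k$, and let $|\cdot|_h$ denote area in the metric $h$. First, $A_{k+1}\leq P_{k+1}(E_k)=A_k$. In the other direction, $(1-\epsilon\psi_k)^p\geq1-p\epsilon\psi_k$ and $P_k(E_{k+1})\geq A_k$, so
\begin{equation}\label{loss}
A_{k+1}=\int_{\Sigma_{k+1}}(1-\epsilon\psi_k)^p\,d\mu_{g_k}\geq A_k-p\epsilon\int_{\Sigma_{k+1}}\psi_k\,d\mu_{g_k}.
\end{equation}

To estimate the last integral, we cut $E_{k+1}$ along a level set of $\psi_k$. For almost every $s\in(0,1)$, the level set $\{\psi_k=s\}$ is smooth and transverse to $\Sigma_{k+1}$. Comparing the minimizer $E_{k+1}$ with the enclosure $E_{k+1}\cap\{\psi_k\leq s\}$ gives
$$\big|\Sigma_{k+1}\cap\{\psi_k>s\}\big|_{g_{k+1}}\leq\big|D_k\cap\{\psi_k=s\}\big|_{g_{k+1}}.$$
Since $\frac12u_k\leq u_{k+1}\leq u_k$, the same inequality holds for $g_k$-areas with a factor $2^p$ on the right. Integrate it over $s$. The co-area formula and the Cauchy--Schwarz inequality give
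$$\int_{\Sigma_{k+1}}\psi_k\,d\mu_{g_k}\leq2^p\int_{D_k}|\nabla\psi_k|_{g_k}\,dV_{g_k}
\leq2^p\big((n-2)\omega\,c_k\big)^{1/2}\vol_{g_k}(D_k)^{1/2}.$$
We have $c_k\leq m$ by Lemma \ref{mass}, and $g_k\leq g$. So \eqref{loss} implies \eqref{areastep}, with $C=p\,2^p\sqrt{(n-2)\omega m}$.

Now let $\epsilon=T/N\leq\frac12$. The sets $D_k$ are disjoint, so summing \eqref{areastep} and using Cauchy--Schwarz again gives
$$0\leq A-A_N\leq C\epsilon\sqrt N\left(\sum_{k=0}^{N-1}\vol_g(D_k)\right)^{1/2}=\frac{CT}{\sqrt N}\,\vol_g(E_N\smallsetminus E_0)^{1/2}.$$
It remains to bound this volume independently of $N$. Since $u_N\geq(1-\epsilon)^N\geq4^{-T}$, we have $|\Sigma_N|_g\leq4^{pT}A$. Fix $r_1$ such that $g$ and $\delta$ are uniformly equivalent on $\{|x|\geq r_1\}$. The boundary of the bounded set $E_N\cap\{|x|>r_1\}$ lies in $\Sigma_N\cup S_{r_1}$, so its Euclidean area is bounded independently of $N$. By the Euclidean isoperimetric inequality, so is the volume of this set. The rest of $E_N\smallsetminus E_0$ lies in a fixed compact set. Hence $A_N\to A$. \qed

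\end{document}
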